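\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\So}{\mathsf{S}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Higher Secants of Pl\"ucker Tree Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary tree $\T$ determines a toric initial ideal $J_\T$ of the ideal of $\mathrm{Gr}(2,\cc^n)$. Long proved that the second secant of $J_\T$ equals the corresponding initial ideal of the Pfaffian ideal exactly when $\T$ has fewer than five cherries, and conjectured a criterion for the $r$-th secant. We give a formula for the dimension of the $r$-th secant, and with it a necessary and sufficient condition for equality. The formula is proved for all trees when $r\le5$. For arbitrary $r$ it is proved for all trees satisfying a local condition on branch sizes, and for all trees with at least $2r+2$ cherries. We conclude that Long's conjecture is true for $r\le4$ and false for every $r\ge5$, and that trees with fewer than five cherries give equality for every $r$.
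\end{abstract}

\maketitle

\section{Introduction}

If $X$ is an affine cone with ideal $I$, its \emph{$r$-secant variety} $X^{\{r\}}$ is the Zariski closure of the set of sums of $r$ points of $X$, and $I^{\{r\}}$ denotes the ideal of $X^{\{r\}}$. One way to study secants is to degenerate $X$ first. Sturmfels and Sullivant \cite{SS06} showed that $\ini_\omega(I^{\{r\}})\subseteq\ini_\omega(I)^{\{r\}}$, and the degeneration is most useful when equality holds.

A natural test case is the Pl\"ucker ideal $I_{2,n}$ of $\mathrm{Gr}(2,\cc^n)$, whose $r$-secant is generated by the Pfaffians of size $2r+2$. By work of Speyer and Sturmfels \cite{SpSt}, each binary tree $\T$ with $n$ leaves gives a toric ideal $J_\T=\tau\cdot\ini_\omega(I_{2,n})$, the \emph{Pl\"ucker tree ideal}. Here $\omega$ is a tree metric on $\T$ with positive edge lengths and $\tau$ changes the signs of some variables. We call $\T$ \emph{$r$-exact} if
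\[
\tau\cdot\ini_\omega(I_{2,n}^{\{r\}})=J_\T^{\{r\}}.
\]
Sullivant \cite[Conjecture 7.10]{Sul} conjectured that every tree is $r$-exact. Long disproved this and settled the case $r=2$.

\begin{thm}[{\cite[Theorem 1.3]{Long}}]\label{longthm}
A binary tree is $2$-exact if and only if it has fewer than five cherries.
\end{thm}

For larger $r$, Long found an obstruction in terms of the numbers $c_k$ of \emph{$k$-clusters}, the rooted $k$-leaf caterpillars that can be cut off from $\T$ by deleting an edge. Based on computations with $r=3,4$, he proposed that there is no other.

\begin{conj}[{\cite[Conjecture 5.5]{Long}}]\label{longconj}
A binary tree is $r$-exact if and only if
\[
\sum_{k=2}^r(r-k+1)c_k\le 2r(r-1).
\]
\end{conj}

The arXiv version of \cite{Long} prints a strict inequality. We state the weak one, which is the form that agrees with Theorem \ref{longthm}. Our counterexamples apply to both. Initial ideals of Pfaffian ideals have been studied further, for instance in \cite{CS}, but we know of no later progress on this question.

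For an internal vertex $v$ of $\T$, let $a_v\le b_v$ be the numbers of leaves in the two smallest of the three branches at $v$. Write $t_+=\max(t,0)$ and set
\[
\delta_r(\T)=\sum_v(r-a_vb_v)_+,\qquad
\varepsilon_r(\T)=\sum_{v:\ a_v+b_v\le r+1}(a_vb_v-r)_+ .
\]
The cone $X_\T=V(J_\T)$ has dimension $2n-3$, and we define its \emph{defect} by
\[
\df_r(\T)=r(2n-3)-\dim X_\T^{\{r\}}.
\]

\begin{thm}\label{main}
Let $r\ge2$ and let $\T$ be a binary tree with $n\ge2r$ leaves. Then
\[
\max\{2r(r-1),\ \delta_r(\T)\}\ \le\ \df_r(\T)\ \le\ \max\{2r(r-1)+\varepsilon_r(\T),\ \delta_r(\T)\}.
\]
Suppose moreover that one of the following holds:
\begin{enumerate}
\item[(a)] $r\le5$;
\item[(b)] every internal vertex satisfies $a_vb_v\le r$ or $a_v+b_v\ge r+2$;
\item[(c)] $\T$ has at least $2r+2$ cherries.
\end{enumerate}
Then
\begin{equation}\label{formula}
\dim X_\T^{\{r\}}=\min\{2rn-2r^2-r,\ \ r(2n-3)-\delta_r(\T)\},
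\end{equation}
and $\T$ is $r$-exact if and only if $\delta_r(\T)\le2r(r-1)$.
\end{thm}

Since $\delta_2$ counts cherries, the case $r=2$ recovers Theorem \ref{longthm}, now without computer-checked base cases. The theorem also decides Long's conjecture for every $r$, and it extends his cherry criterion to all secants at once.

\begin{cor}\label{corconj}
Conjecture \ref{longconj} is true for $r\le4$ and false for every $r\ge5$. In particular, $\T$ is $3$-exact if and only if $2c_2+c_3\le12$, and $4$-exact if and only if $3c_2+2c_3+c_4\le24$.
\end{cor}

\begin{cor}\label{corcherry}
A binary tree is $r$-exact for every $r$ if and only if it has fewer than five cherries.
\end{cor}

We expect \eqref{formula} to hold without any of the hypotheses (a)--(c), but we have not proved this.

In Section \ref{sec:tree} we reduce Theorem \ref{main} to a linear system on $r\times r$ matrices, with one group of equations for each vertex of $\T$. Section \ref{sec:bands} proves an interpolation theorem for quadrics that handles a single vertex. Section \ref{sec:dim} combines the vertices and proves the main theorem. In Section \ref{sec:beyond} we derive the corollaries and describe what remains open.

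\section{Pl\"ucker Tree Ideals}\label{sec:tree}

The cone $X_\T$ is parametrized by giving each edge a parameter and letting $p_{ij}$ be the product of the parameters on the path from $i$ to $j$ \cite{SpSt}. Long proved that $\ini_\omega(I_{2,n}^{\{r\}})$ is prime for every tree and every $r$ \cite[Theorem 3.1]{Long}. For $n\ge2r$ its dimension is that of the skew-symmetric matrices of rank at most $2r$, namely $2rn-2r^2-r$. Together with the containment from \cite{SS06}, this gives the following criterion.

\begin{lemma}[{\cite[Corollary 5.1]{Long}}]\label{criterion}
If $n\ge2r$, then $\df_r(\T)\ge2r(r-1)$, with equality if and only if $\T$ is $r$-exact.
\end{lemma}

We will also need to compare a tree with its subtrees.

\begin{lemma}\label{monotone}
If $\T'$ is the restriction of $\T$ to a set of at least $2r$ leaves, then $\df_r(\T')\le\df_r(\T)$.
\end{lemma}

\begin{proof}
We may assume that a single leaf $i$ is deleted. Coordinate projection maps $X_\T^{\{r\}}$ dominantly to $X_{\T'}^{\{r\}}$, and we must show that the general fiber has dimension at most $2r$. The initial form of a Pfaffian gives a linear relation among any $2r+1$ of the coordinates $p_{ij}$. Its coefficients are forms of degree $r$ in the variables of $\T'$, not all zero. A nonzero form of degree $r$ cannot vanish on $X_{\T'}^{\{r\}}$, because its polarization would vanish on $(X_{\T'})^r$ and $X_{\T'}$ spans its ambient space. So the $p_{ij}$ span a space of dimension at most $2r$ over the function field of $X_{\T'}^{\{r\}}$.
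\end{proof}

\subsection{The Tangent Space of the Secant Variety}

Root $\T$ at the midpoint of an edge whose smaller side has as many leaves as possible, and let $P|Q$ be the split of that edge. By this choice, the two branches $A_v,B_v$ below an internal vertex $v$ are its two smallest, so they have $a_v$ and $b_v$ leaves. Call $\T$ \emph{long} if $|P|,|Q|\ge r$.

Let $y_i$ be the product of the parameters from the root to the leaf $i$, and let $d_v$ be the inverse square of the product from the root to $v$. These are $2n-2$ free parameters. We have $p_{ij}=y_iy_j$ on $P\times Q$ and $p_{ij}=d_vy_iy_j$ on $A_v\times B_v$. Thus $X_\T^{\{r\}}$ is parametrized by an $n\times r$ matrix $Y$ and diagonal $r\times r$ matrices $D_v$, through the blocks
\begin{equation}\label{param}
Y_PY_Q^{\top}\qquad\text{and}\qquad Y_{A_v}D_vY_{B_v}^{\top},
\end{equation}
where subscripts select rows.

For subspaces $U,W$ of a vector space $V$, let $UW\subseteq\Sym^2V$ be the span of their products. If $U,W\subseteq\cc^r$ are general of dimensions $a,b$, then $e=\dim U\cap W=(a+b-r)_+$ and $\dim UW=ab-\binom e2$. Put
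\[
\mu(a,b)=(\dim UW-r)_+,\qquad \mu_v=\mu(\min(a_v,r),\min(b_v,r)).
\]
For a diagonal matrix $D$, let $K(U,W,D)$ be the space of $r\times r$ matrices $\xi$ with zero diagonal such that, for some diagonal matrix $Z$, the bilinear form
\begin{equation}\label{strain}
\xi D+D\xi^\top+Z
\end{equation}
vanishes on $U\times W$.

For $v$ on the side $P$, let $K_v=K(U_v,W_v,D_v)$, where $U_v,W_v$ are the row spaces of $Y_{A_v},Y_{B_v}$. For $v$ on the side $Q$, let $K_v=K(U_v,W_v,D_v^{-1})$, where $U_v,W_v$ are the row spaces of $Y_{A_v}D_v,Y_{B_v}D_v$.

\begin{lemma}\label{tangent}
Every tree satisfies $\df_r(\T)\ge\delta_r(\T)$. If $\T$ is long and the parameters are general, then
\[
\df_r(\T)=\delta_r(\T)+\dim\bigcap_vK_v
\qquad\text{and}\qquad
\sum_v\mu_v=\delta_r(\T)-r(r-1).
\]
\end{lemma}

\begin{proof}
At a general point, the kernel of the differential of \eqref{param} has dimension $\df_r(\T)+r$. The image of $\dot D_v\mapsto Y_{A_v}\dot D_vY_{B_v}^\top$ is spanned by $r$ general matrices of rank one, so this map has rank $\min(r,a_vb_v)$. Hence the kernel vectors with $\dot Y=0$ form a space of dimension $\delta_r(\T)$. Scaling a column of $Y_P$, scaling the same column of $Y_Q$ inversely, and adjusting the $D_v$ gives $r$ further independent kernel vectors. This proves the inequality.

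Suppose that $\T$ is long. Then $Y_P$ and $Y_Q$ have rank $r$, so the derivative of $Y_PY_Q^\top$ vanishes exactly when $\dot Y_P=Y_P\xi$ and $\dot Y_Q=-Y_Q\xi^\top$ for a unique $\xi$. The diagonal of $\xi$ accounts for the $r$ scalings. Substituting into the block of $v$, we see that a suitable $\dot D_v$ exists exactly when the off-diagonal part of $\xi$ lies in $K_v$. This gives the first identity.

For the second, let $g(k)=(k-1)r-\binom k2$ for $k\le r$ and $g(k)=\binom r2$ for $k\ge r$. The formula for $\dim UW$ gives
\begin{equation}\label{telescope}
\mu_v-(r-a_vb_v)_+=\dim U_vW_v-r=g(a_v)+g(b_v)-g(a_v+b_v).
\end{equation}
Since $g(1)=0$, the sum over $v$ telescopes to $-g(|P|)-g(|Q|)=-r(r-1)$.
\end{proof}

The inequality in Lemma \ref{tangent} sharpens \cite[Lemma 5.3]{Long}, which corresponds to summing only over the roots of clusters.

\subsection{Outline of the Proof of Theorem \ref{main}}

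The vertex $v$ imposes $\mu_v$ conditions on the $r(r-1)$ entries of $\xi$. By Lemma \ref{tangent}, formula \eqref{formula} for a long tree says that these conditions together have maximal rank.

We list the entries of $\xi$ in a zigzag order, modeled on Walecki's decomposition of the complete graph \cite{Als}. In Section \ref{sec:bands} we show that the conditions of one vertex are independent on $\mu_v$ consecutive entries. The proof restricts quadrics to a hyperplane, as in Hirschowitz's Horace method \cite{Hir}. In Section \ref{sec:dim} we give different vertices disjoint intervals of the order, and we choose weights for which each vertex dominates on its own interval. That step is in the spirit of Draisma's tropical approach to secant dimensions \cite{Dra}.

\section{Quadrics Vanishing on Bands}\label{sec:bands}

\subsection{Staircases}

Fix $N\ge1$. A \emph{cell} is a pair $(u,v)\in\zz^2$, drawn as the unit square with lower left corner $(u,v)$. It lies in column $u$ and row $v$, and it has \emph{position} $u-v$ and \emph{level} $u+v$. Two cells are equivalent if they are related by the group generated by $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(u+N,v-N)$. Each class has exactly one cell with position in $[0,N]$, and at most one cell in any column.

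A \emph{staircase of order $N$} is a function $f\colon\zz\to\zz$ for which the cells \emph{below} $f$, those with $v<f(u)$, form a union of classes. Such a function is nonincreasing and satisfies $f(u+N)=f(u)-N$. The cells below $f$ are bounded by a path of east steps $\E$ and south steps $\So$. This path is symmetric about the lines of positions $0$ and $N$, and its steps between these lines form the \emph{word} $w_1\cdots w_N$ of $f$.

The \emph{index} of an east step is its column modulo $N$, and the index of a south step is its row modulo $N$. Each residue is the index of exactly one letter of the word. Pairs of equal adjacent letters correspond to the residues $u$ with $f(u-1)=f(u)$, and the two letters have indices $u-1$ and $u$. If there is no such pair, then $f(u)+u$ is constant and we call $f$ \emph{straight}.

Let $(\alpha,\beta)$ be a pair of staircases of order $N$. Its \emph{width} $\nu(p)$ is the number of cells of position $p$ below $\beta$ but not $\alpha$, minus the number below $\alpha$ but not $\beta$. Its \emph{area} is $\nu(0)+\dots+\nu(N)$. Reading along the two paths gives
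\begin{equation}\label{increment}
\nu(p)-\nu(p-1)=[\,w_p(\beta)=\E\,]-[\,w_p(\alpha)=\E\,].
\end{equation}

The pair is a \emph{band} if the \emph{degrees} $\deg u=\beta(u)-\alpha(u)$ all lie in $[0,N]$. A cell $(u,v)$ is then \emph{low} if $v<\alpha(u)$, \emph{high} if $v\ge\beta(u)$, and \emph{in the band} otherwise. The cells in the band define a graph with loops on $\zz/N$. The average degree $\bar d$ is at most $2/N$ times the area.

\begin{defn}
A \emph{repeat} in a word is a pair of equal adjacent letters. The pair $(\alpha,\beta)$ is \emph{balanced} if one can attach letters $w_0$ and $w_{N+1}$, the same for both words, so that the two extended words have at most two repeats in total.
\end{defn}

\begin{lemma}\label{widths}
\begin{enumerate}
\item The widths of a balanced pair differ from one another by at most $1$. In particular, if its area is nonnegative, then $\alpha\le\beta$.
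\item If a band has $\nu(p)\le1$ for $0<p<N$, then its graph is a forest together with some loops. If all its widths are at most $1$ and one of them is $0$, then each component has at most one loop.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The extended words agree at both ends, and they switch between agreeing and disagreeing only at a repeat. So they disagree on at most one interval, and both alternate on it. By \eqref{increment}, the nonzero increments of $\nu$ alternate in sign.

(2) Pass from $\alpha$ to $\beta$ by adding one class at a time, in order of level. A cell of position $p$ with $0<p<N$ is an edge between the indices of the letters in places $p$ and $p+1$, and adding it swaps these letters. Until position $p$ is used, no edge joins the first $p$ indices to the others. So each new edge joins two different components. A cell of position $0$ or $N$ is a loop at the first or last index, and an unused position between them separates these loops.
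\end{proof}

\subsection{Contracting a Band}

We regard elements of $\Sym^2V$ as symmetric bilinear forms on $V^*$. Given points $x_u\in V^*$ for $u\in\zz/N$, we say that $q$ \emph{vanishes on} a band if $q(x_u,x_v)=0$ for all its cells. The band \emph{detects} a subspace $M\subseteq\Sym^2V$ if, for some choice of points, no nonzero $q\in M$ vanishes on it. General points then have the same property.

Let $C_1,\dots,C_k$, with $k<N$, be nonempty intervals of at most $N$ integers that are disjoint modulo $N$. By a translate we always mean a translate by a multiple of $N$. A \emph{block} is either a pair $\{u-1,u\}$ contained in a translate of some $C_i$, or a singleton lying in no such translate. List the blocks in increasing order as $B_j$, $j\in\zz$, so that $B_{j+N-k}=B_j+N$.

The \emph{contraction} of a band $(\alpha,\beta)$ is the pair $(\alpha',\beta')$ of order $N-k$ defined by
\begin{align*}
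(j,l)\text{ is below }\alpha'&\iff(\min B_j,\min B_l)\text{ is below }\alpha,\\
(j,l)\text{ is below }\beta'&\iff(\max B_j,\max B_l)\text{ is below }\beta.
\end{align*}
The minima of the blocks omit exactly the right endpoints of the $C_i$ and their translates. So the word of $\alpha'$ is obtained from that of $\alpha$ by deleting the letters indexed by the right endpoints. Likewise, the word of $\beta'$ is obtained by deleting the letters indexed by the left endpoints.

Suppose that $\alpha'\le\beta'$. Then the contraction is a band, and its cells are the $(j,l)$ for which $B_j\times B_l$ lies in the original band. Moreover,
\begin{equation}\label{nojump}
\text{no product of two blocks contains both a low cell and a high cell.}
\end{equation}
It follows that if $I,J$ are translates of intervals $C_i$, each with at least two elements, then
\begin{equation}\label{overlap}
\text{consecutive rows of $I\times J$ that both meet the band do so in a common column.}
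\end{equation}
Indeed, if this failed for rows $v,v+1$ and $(u,v)$ were the first band cell of row $v$ in $I\times J$, then $u-1\in I$, the cell $(u-1,v)$ would be low, and $(u,v+1)$ would be high. The same statement holds with rows and columns exchanged.

Contraction corresponds to restricting quadrics to a subspace. Let $h_1,\dots,h_k\in V$ be independent, and let $\bar M$ be the image of $M$ in $\Sym^2(V/\langle h_1,\dots,h_k\rangle)$. Choose the points $x_u$ generally subject to
\begin{equation}\label{points}
h_i(x_u)=1\ \text{ for } u\in C_i,\qquad h_i(x_u)=0\ \text{ for the other residues } u.
\end{equation}
Put $y_j=x_u-x_{u-1}$ if $B_j=\{u-1,u\}$, and $y_j=x_u$ if $B_j=\{u\}$. These are $N-k$ general points of $\langle h_1,\dots,h_k\rangle^\perp$. If $q$ vanishes on the band, then $q(y_j,y_l)=0$ for every cell of the contraction. Therefore:
\begin{equation}\label{trace}
\text{if the contraction detects $\bar M$, every $q\in M$ vanishing on the band lies in }\textstyle\sum_ih_iV.
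\end{equation}

\begin{lemma}\label{area}
Contracting a single interval $C=[z,c]$ lowers the area by $\beta(z)-\alpha(c)$.
\end{lemma}

\begin{proof}
If $c=z$, we delete the classes meeting column $z$, and $\beta(z)-\alpha(z)$ of these lie in the band. Passing from $[z,c-1]$ to $[z,c]$ replaces the block $\{c\}$ by $\{c-1,c\}$ and leaves $\beta'$ unchanged. We claim that it adds $\alpha(c-1)-\alpha(c)$ classes below $\alpha'$.

Each new class has one cell in the column of the changed block. The new cells in rows of unchanged blocks correspond to the $v\in[\alpha(c),\alpha(c-1))$ with $v\not\equiv c-1,c$. The cell in the row of $\{c-1,c\}+mN$ is new exactly when $(c-1,c-1+mN)$ is below $\alpha$ and $(c,c+mN)$ is not. The other two cells of this $2\times2$ square are equivalent. So $[\alpha(c),\alpha(c-1))$ contains exactly one of $c-1+mN$ and $c+mN$ in that case, and neither of them otherwise. This proves the claim.
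\end{proof}

\begin{lemma}\label{horace}
Let $0\ne h\in V$ and $M\cap hV=hF$. Let $C=[z,c]$, and assume that
\[
\dim F=\ell=\beta(z)-\alpha(c)\le N.
\]
Suppose that the contraction along $C$ is a band that detects $\bar M$, and that $h\notin F$ or $|C|+\ell>N$. Then $(\alpha,\beta)$ detects $M$.
\end{lemma}

\begin{proof}
Choose points as in \eqref{points}, and let $q\in M$ vanish on the band. By \eqref{trace}, $q=hf$ with $f\in F$. Write $f_u=f(x_u)$. A band cell $(u,v)$ with $u\in C$ gives $f_v=0$ if $v\notin C$ modulo $N$, and $f_u+f_v=0$ otherwise.

We claim that $f_v=0$ for all $v\in L=[\alpha(c),\beta(z))$. This is clear if $c=z$, so let $c>z$. The cell $(z,v)$ is not high and $(c,v)$ is not low. By \eqref{nojump}, row $v$ meets the band in a column of $C$. This proves the claim unless $v\in C+mN$ for some $m$.

In that case consider the square $C\times(C+mN)$. Its lower left cell is not high and its upper right cell is not low. By \eqref{nojump}, some diagonal cell $(u,u+mN)$ is in the band, so $f_u=0$. The rows of the square that meet the band form the interval $L\cap(C+mN)$, and $f$ is constant on this interval by \eqref{overlap}. Hence $f_v=0$.

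If $h\notin F$, the $\ell$ points $x_v$ with $v\in L$ restrict to general points of $F^*$. If $h\in F$, then $L$ meets $C$ modulo $N$. The restrictions are then general points of the hyperplanes $h=0$ and $h=1$, with at least one on the latter. In both cases they form a basis of $F^*$, so $f=0$.
\end{proof}

We must be able to choose $C$ so that the contraction stays balanced. Call $\ell$ \emph{attainable} if some interval $C=[z,c]$ with $1\le|C|\le N$ has $\beta(z)-\alpha(c)=\ell$ and a balanced contraction.

\begin{lemma}\label{choice}
Let $(\alpha,\beta)$ be a balanced band of order $N\ge2$, area $A$ and average degree $\bar d$. Consider integers $\ell$ with $\bar d\le\ell\le\min(N,A)$.
\begin{enumerate}
\item If $\ell=N$, then $\ell$ is attainable.
\item Either every such $\ell$ is attainable, or there is an integer $\Delta$ with $0\le\Delta<\bar d+1$ such that every such $\ell$ with $2\ell\not\equiv\Delta\pmod N$ is attainable with $|C|>\ell-\Delta$.
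\end{enumerate}
\end{lemma}

\begin{proof}
Deleting an inner letter of an extended word lowers the number of repeats by one if the letter belongs to a repeat, and raises it by one otherwise. So the contraction is balanced if one of the two deleted letters belongs to a repeat, or if there are no repeats.

The condition $|C|\le N$ is automatic. Indeed, $c\ge z+N$ would force $\ell=N$ and $\deg z=0$. The two paths would then share a step, so two widths would vanish, and Lemma \ref{widths} would give $A<N$.

\medskip
\noindent\underline{Case 1}: One of the staircases is straight.
\medskip

The symmetry $(u,v)\mapsto(-1-v,-1-u)$ exchanges the roles of $\alpha$ and $\beta$, so we may assume that $\alpha$ is straight. If $\beta$ is not straight, choose $z$ of minimal degree with $\deg(z+1)>\deg z$. Then $\beta(z+1)=\beta(z)$, so the letter of index $z$ belongs to a repeat. If both are straight, the degree is constant. We may then assume that the extended word of $\beta$ has a repeat if either word does, and we let $z$ index a letter in a repeat if there is one. Otherwise $z$ is arbitrary.

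In all cases $\deg z\le\bar d\le\ell$. As $\alpha$ is straight, there is $c\ge z$ with $\beta(z)-\alpha(c)=\ell$. So every $\ell$ is attainable.

\medskip
\noindent\underline{Case 2}: Neither staircase is straight.
\medskip

Each word has exactly one repeat. Say that $\alpha(i-1)=\alpha(i)=j$. By symmetry of the path, $\alpha(j-1)=i+1$ and $\alpha(j)=i-1$. Thus $\alpha$ omits exactly the values congruent to $i$, and $\alpha(u)+u$ takes exactly the two values $i+j-1$ and $i+j$. Define $i',j'$ for $\beta$ in the same way, and put $\Delta=i'+j'-i-j$. Then $|\Delta-\bar d|<1$, so $0\le\Delta\le\ell$.

Taking $z=i'-1$, we can solve $\beta(z)-\alpha(c)=\ell$ unless $j'-\ell\equiv i$. Taking $c=i$, we can solve it unless $j+\ell\equiv i'$. In the first solution $\beta(z)+z$ is minimal, and in the second $\alpha(c)+c$ is maximal. So either solution has $c-z\ge\ell-\Delta\ge0$, and its contraction is balanced. If both attempts fail, then $2\ell\equiv\Delta$. This proves (2).

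If both fail for $\ell=N$, then $\Delta\equiv0$ and $j'\equiv i$. The latter gives $\deg i=\Delta-1$ and $\deg(i-1)=\Delta+1$. Hence $1\le\Delta\le N-1$, a contradiction.
\end{proof}

\begin{prop}\label{bands}
Let $U,W$ be subspaces of dimensions $1\le a\le b$. Suppose that $\dim(U+W)=N$, or that $U\cap W=0$ and $a+b\le N$. Then every balanced band of order $N$ and area $\dim UW$ detects $UW$.
\end{prop}

\begin{proof}
We take $V=U+W$ and use induction on $a$.

Let $a=1$ and $U=\langle h\rangle$. The area is $b\le N$, so by Lemma \ref{widths} the graph is a forest with at most one loop in each component. Its $b$ equations $f_u+f_v=0$ are therefore independent on $\cc^N$. Choose points with $h(x_u)=1$ for which evaluation maps $W$ isomorphically onto a complement of the solution space. This is possible if $h\notin W$, and also if $h\in W$, since then $b=N$. No nonzero $hf$ vanishes on the band.

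Let $a\ge2$. By Lemmas \ref{widths} and \ref{area}, whenever $\ell=\dim(M\cap hV)$ is attainable, the contraction is a balanced band of area $\dim\bar M$.

If there is a nonzero $h\in U\cap W$, then $F=V$ and $\ell=N$. Lemma \ref{choice}(1), the induction hypothesis and Lemma \ref{horace} finish the proof.

Suppose that $U\cap W=0$, and take a nonzero $h\in U$. Then $F=W$ and $\ell=b\ge2ab/N\ge\bar d$. If $b$ is attainable, we finish in the same way. Otherwise Lemma \ref{choice}(2) gives $2b\equiv\Delta$ with $0\le\Delta\le b$, so $2b=\Delta+N$.

In this last case, specialize $W$ to a subspace $W_0$ with $U\cap W_0=\langle h\rangle$. The product still has dimension $ab$, detection is an open condition, and the complementary pairs form a dense $GL(V)$-orbit. So it is enough to detect $UW_0$. Now $F=U+W_0$ and $\ell=a+b-1$, and
\[
2\ell-\Delta=N+2(a-1),\qquad 0<2(a-1)<N.
\]
By Lemma \ref{choice}(2), $\ell$ is attainable with $|C|+\ell>N$. The images of $U$ and $W_0$ modulo $h$ meet trivially and have dimensions $a-1$ and $b-1$. The induction hypothesis and Lemma \ref{horace} apply again.
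\end{proof}

\subsection{The Zigzag Order}

Now take $N=r$. Order the cells of positions $0,\dots,r$ by level. Within an even level order them by increasing position, and within an odd level by decreasing position. An \emph{arc} is a cell of position strictly between $0$ and $r$. Any $r$ consecutive levels contain $\binom r2$ arcs, one for each edge of the complete graph on $\zz/r$. The levels $0,\dots,2r-1$ contain one arc for each ordered pair of distinct residues. A \emph{window} is a set of consecutive arcs that lies within $r$ consecutive levels.

\begin{ex}
For $r=6$, the arcs of levels $0,1,2,3$, reduced modulo $6$, are
\[
15,\ 24;\qquad 34,\ 25,\ 10;\qquad 20,\ 35;\qquad 45,\ 30,\ 21.
\]
\end{ex}

Let $1\le a\le b\le r$ with $e=a+b-r\ge0$, and put $\mu=\mu(a,b)$. We call $(a,b)$ \emph{admissible} if $e\ge2$, or if $e=1$ and $\mu\le r-1$, or if $\mu=1$.

\begin{thm}\label{windows}
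Let $(a,b)$ be admissible, let $U,W\subseteq\cc^r$ be general of dimensions $a,b$, and let $G$ be a window with $\mu$ arcs. Then a symmetric matrix in $UW$ can be prescribed arbitrarily on the diagonal and on $G$, and these entries determine it.
\end{thm}

\begin{proof}
Put $V=\cc^r$ and $M=UW$, so that $\dim M=r+\mu$. The pairs with $U+W=V$ form one $GL(V)$-orbit. So it is enough to find a basis $(x_u)$ of $V^*$ for which no nonzero $q\in M$ vanishes on $G$ and on all $r$ loops.

If $\mu=1$, the loops at a general basis leave one form up to scale. It has a nonzero entry, which we move to $G$ by permuting the basis. So assume that $e\ge1$.

The window is the set of arcs between two staircases $\alpha\le\beta$ given by initial segments of the order. Adding a cell of position $p$ reverses the letters in places $p$ and $p+1$. It follows that the word of an initial segment has, for some $k$, the form
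\[
w_p=\E\iff(p\le k\text{ and $p$ is even})\ \text{ or }\ (p>k\text{ and $p$ is odd}).
\]
To describe the \emph{inner word} $w_2\cdots w_{r-1}$ we may take $1\le k\le r-1$. This rule then extends both inner words by the same end letters, with one repeat each. So the inner words are balanced, and $\nu(1),\dots,\nu(r-1)$ differ by at most $1$ as in Lemma \ref{widths}(1).

\medskip
\noindent\underline{Case 1}: $\mu\le r-1$.
\medskip

By Lemma \ref{widths}(2), $G$ is a forest. Take a nonzero $h\in U\cap W$ and a general basis with $h(x_u)=1$. The differences $x_u-x_v$ along the edges of $G$ are $\mu$ general points of $h^\perp$, and the quadric $q$ vanishes at them. The restriction of $M$ to $h^\perp$ has dimension $\mu$, so $q$ restricts to zero and $q=hf$. The loops then give $f=0$.

\medskip
\noindent\underline{Case 2}: $\mu\ge r$.
\medskip

Now $e\ge2$, $r\ge3$ and $\nu(1),\dots,\nu(r-1)\ge1$. Write the arcs of $G$ of positions $1$ and $r-1$ as
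\[
(u+1,u)\ \text{ for } i_0\le u<j_0,\qquad (u+r,u+1)\ \text{ for } i_1\le u<j_1.
\]
A cell lying coordinatewise between two cells of a band is in the band. So $[i_0,j_0]$ and $[i_1,j_1]$ are cliques of $G$, and $G$ contains the cells $(j_0,i_0)$ and $(i_1+r,j_1)$. Because $G$ lies within $r$ levels, $j_1\le i_0$ and $j_0\le i_1+r$. Set
\[
C_1=[j_1,i_0],\qquad C_2=[j_0,i_1+r].
\]
These intervals are disjoint modulo $r$, and the remaining residues are the interiors of the two cliques.

Change the end letters so that the word of $\alpha$ is $\So\cdots\E$ and the word of $\beta$ is $\E\cdots\So$. This changes only loops. The resulting band consists of $G$ and the loops at the interior vertices of the cliques. The end letters of $\alpha$ have indices $i_0,i_1$, and those of $\beta$ have indices $j_0,j_1$. So contracting $C_1$ and $C_2$ leaves exactly the inner words, and the contraction is balanced.

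The width of the contraction at position $0$ is $j_0-i_0-1=\nu(1)-1$. By \eqref{increment}, its widths are $\nu(1)-1,\dots,\nu(r-1)-1$. Hence it is a band of order $r-2$ and area
\[
\mu-(r-1)=\dim M-(2r-1).
\]

Choose independent $h_1,h_2\in U\cap W$ and a basis as in \eqref{points}. The area above equals $\dim\bar M$, so the contraction detects $\bar M$ by Proposition \ref{bands}. By \eqref{trace}, $q=h_1f_1+h_2f_2$.

The loops show that $f_i$ vanishes on $C_i$. Each vertex outside $C_1\cup C_2$ is adjacent to both intervals through its clique, so $f_1$ and $f_2$ vanish there. Each band cell $(u,v)$ of $C_2\times C_1$ gives $f_1(x_u)+f_2(x_v)=0$.

The upper left and lower right cells of this rectangle are in the band. By \eqref{nojump} and \eqref{overlap}, its band cells connect all its rows and columns. (If one side has length one, the whole rectangle is in the band.) So there is a constant $\lambda$ with $f_1=\lambda$ on $C_2$ and $f_2=-\lambda$ on $C_1$. Thus $f_1=\lambda h_2$, $f_2=-\lambda h_1$, and $q=0$.
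\end{proof}

\section{Dimensions of the Higher Secants}\label{sec:dim}

We now show that conditions with independent parameters have maximal rank.

\begin{thm}\label{maxrank}
Let $(a_1,b_1),\dots,(a_m,b_m)$ be admissible. For general subspaces $U_i,W_i\subseteq\cc^r$ of these dimensions and general diagonal matrices $D_i$,
\[
\dim\bigcap_iK(U_i,W_i,D_i)=\Big(r(r-1)-\sum_i\mu(a_i,b_i)\Big)_+ .
\]
\end{thm}

\begin{proof}
By Theorem \ref{windows}, $U_iW_i$ surjects onto the diagonal. So $Z$ in \eqref{strain} is determined by $\xi$, and $K(U_i,W_i,D_i)$ is cut out by the equations
\begin{equation}\label{eqs}
\sum_{u\ne v}q_{uv}\,(D_i)_{vv}\,\xi_{uv}=0,
\end{equation}
where $q$ runs over the $\mu(a_i,b_i)$-dimensional space of matrices in $U_iW_i$ with zero diagonal. By semicontinuity, it is enough to find parameters with this surjectivity for which the equations have maximal rank.

\medskip
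\noindent\emph{Choosing windows.}
Take integers $0\le\ell_i\le\mu(a_i,b_i)$ whose sum is the desired rank. Discard the indices with $\ell_i=0$, and renumber so that $\ell_1$ and $\ell_m$ are the two largest. Among the $r(r-1)$ arcs of levels $0,\dots,2r-1$, choose disjoint intervals $G_i$ of lengths $\ell_i$, with $G_1$ at the beginning and, if $m>1$, with $G_m$ at the end. These two are windows because $\ell_i\le\binom r2$.

Every other interval has at most $r(r-1)/3$ arcs. An interval that is not a window contains $r-1$ full levels and two more arcs, hence at least $\binom r2-\frac r2+2>r(r-1)/3$ arcs. So all the $G_i$ are windows.

Each $G_i$ extends to a window with $\mu(a_i,b_i)$ arcs. By Theorem \ref{windows}, for each arc $\gamma\in G_i$ there is $q^\gamma\in U_iW_i$ with zero diagonal that equals $1$ at $\gamma$ and $0$ on the rest of $G_i$.

\medskip
\noindent\emph{Choosing weights.}
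We claim that there are real functions $\lambda_i,\lambda_i'$ on $\zz/r$ such that
\begin{equation}\label{wins}
\lambda_i(u)+\lambda_i'(v)>\lambda_j(u)+\lambda_j'(v)\qquad\text{for }(u,v)\in G_i,\ j\ne i.
\end{equation}
Identify $\cc$ with the Euclidean plane. Put $\zeta=e^{2\pi\sqrt{-1}/r}$ and $\eta_t=\sqrt{-1}\,e^{\pi\sqrt{-1}\,t/r}$. For an arc $(u,v)$,
\[
\zeta^u-\zeta^v=2\sin\big(\pi(u-v)/r\big)\,\eta_{u+v}
\]
is a positive multiple of $\eta_{u+v}$.

Let $s_i\le t_i$ be the first and last levels of $G_i$. Circumscribe about the unit circle a polygon whose outer normals are the $\eta_t$ for those $t\in[0,2r-1]$ lying in no open interval $(s_i,t_i)$. This is possible because consecutive normals differ by an angle less than $\pi$. If $s_i<t_i$, let $\phi_i$ be the vertex between the sides with normals $\eta_{s_i}$ and $\eta_{t_i}$. If $s_i=t_i$, let $\phi_i$ be an interior point of that side. Then $\phi_i$ maximizes $\langle\,\cdot\,,\eta_t\rangle$ on the polygon exactly when $s_i\le t\le t_i$.

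So the weights $\langle\phi_i,\zeta^u\rangle-\langle\phi_i,\zeta^v\rangle$ satisfy \eqref{wins} weakly. A tie between $i$ and $j$ occurs only on a level that is first or last for both windows.

To break the ties, view the arcs of levels $s_i$ and $t_i$ as edges of a bipartite graph between first and second coordinates modulo $r$. Each level is a matching. If $s_i<t_i$, then along an alternating path the position changes by $t_i-s_i$ at each step, always in the same direction. So this graph is a forest. Hence some function of the form $\rho_i(u)+\rho_i'(v)$ equals $1$ on its edges in $G_i$ and $0$ on its other edges. Adding a small positive multiple of this function to the $i$-th weight, for each $i$, gives \eqref{wins}.

\medskip
\noindent\emph{Degenerating.}
For a large real number $\theta$, multiply the $u$-th coordinate of $U_i$ and $W_i$ by $\theta^{\lambda_i(u)}$, and set $(D_i)_{vv}=\theta^{\lambda_i'(v)-\lambda_i(v)}$. In the equation \eqref{eqs} coming from $q^\gamma$, with $\gamma\in G_i$, the coefficient of $\xi_{uv}$ becomes $q^\gamma_{uv}\theta^{\lambda_i(u)+\lambda_i'(v)}$.

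Keep only the columns in $\bigcup_jG_j$, and divide the column of $(u,v)\in G_j$ by $\theta^{\lambda_j(u)+\lambda_j'(v)}$. By \eqref{wins}, the resulting square matrix tends to the identity as $\theta\to\infty$. So the rank is at least $\sum_i\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound follows from Lemmas \ref{criterion} and \ref{tangent}. When it is attained we get \eqref{formula}, and Lemma \ref{criterion} gives the criterion for exactness. We first prove the upper bound together with (a).

Suppose that $\T$ is long. Let $S$ be the set of vertices with $a_v+b_v\ge r+2$ and $\mu_v>0$. Since $\mu_v>0$ forces $a_v\ge2$, each pair $(\dim U_v,\dim W_v)$ with $v\in S$ has $e\ge2$ and is admissible.

A branch with at least $r$ leaves has row space $\cc^r$. A branch with fewer than $r$ leaves contains no vertex of $S$, so the branches $A_v,B_v$ of this kind, for $v\in S$, are pairwise disjoint. Therefore the triples defining $K_v$ for $v\in S$ are jointly general.

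A vertex with $a_v+b_v\le r+1$ has $\mu_v=(a_vb_v-r)_+$. By Lemma \ref{tangent},
\[
\sum_{v\in S}\mu_v=\delta_r(\T)-r(r-1)-\varepsilon_r(\T).
\]
Theorem \ref{maxrank} now gives the upper bound:
\[
\df_r(\T)\le\delta_r(\T)+\big(2r(r-1)+\varepsilon_r(\T)-\delta_r(\T)\big)_+ .
\]

For $r\le5$, the only vertices outside $S$ with $\mu_v>0$ are those with
\[
(r;a_v,b_v)\in\{(3;2,2),\ (4;2,3),\ (5;2,4),\ (5;3,3),\ (5;2,3)\}.
\]
The first four have $e=1$ and $\mu_v\le r-1$, and the last has $e=0$ and $\mu_v=1$. So they are admissible. They satisfy $a_v+b_v\ge r$, so the disjointness argument remains valid when we add them to $S$. This removes $\varepsilon_r(\T)$ from the bound.

Now suppose that $\T$ is not long. Orient each edge toward its unique side with at least $r$ leaves. A sink $v_0$ has three branches with fewer than $r$ leaves each. Form $\T^+$ by inserting single leaves on the edge from $v_0$ to its largest branch until that branch has $r$ leaves. Then $\T^+$ is long. The old vertices keep their values $a_v,b_v$, and the new ones have $a_v=1$ and $\mu_v=0$. So $\varepsilon_r(\T^+)=\varepsilon_r(\T)$.

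Every old vertex other than $v_0$ has $a_v+b_v<r$. By Lemma \ref{tangent},
\[
\delta_r(\T^+)\le r(r-1)+\tbinom r2+\varepsilon_r(\T),
\]
and for $r\le5$ the list above shows that the last term can be omitted. By Lemma \ref{monotone} and the long case, $\df_r(\T)\le\df_r(\T^+)\le2r(r-1)+\varepsilon_r(\T)$, again without the last term if $r\le5$. This proves the upper bound and (a).

Hypothesis (b) says that $\varepsilon_r(\T)=0$, so the two bounds agree.

For (c), it is enough to show that $\delta_r(\T)-\varepsilon_r(\T)\ge2r(r-1)$. Call the set of leaves below a vertex a clade. By \eqref{telescope},
\[
\delta_r(\T)-\varepsilon_r(\T)=\sum_{a_v+b_v\le r+1}(r-a_vb_v)=\sum_Ag(|A|),
\]
where $A$ runs over the maximal clades with at most $r+1$ leaves. Every cherry lies in one of them. If $A$ contains $c\ge1$ cherries, then $g(|A|)\ge g(2c)$. For $2c\le r$ we have $g(2c)=c(r-1)+(c-1)(r-2c)$, and for $2c=r+1$ we have $g(2c)=\binom r2$. In both cases $g(2c)\ge c\,r(r-1)/(r+1)$. Summing over at least $2r+2$ cherries gives the inequality.
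\end{proof}

\section{Beyond Clusters}\label{sec:beyond}

We first compare $\delta_r$ with the cluster count in Long's conjecture.

\begin{proof}[Proof of Corollary \ref{corconj}]
Let $r\le4$ and $n\ge2r$. A vertex with $a_vb_v<r$ has $(a_v,b_v)=(1,k-1)$ with $2\le k\le r$. Rooted trees with at most three leaves are caterpillars, so these vertices are exactly the roots of the $k$-clusters. Hence $\delta_r(\T)=\sum_k(r-k+1)c_k$, and Theorem \ref{main}(a) applies. If $n<2r$, then $\T$ has at most three cherries. It satisfies the inequality of the conjecture, and it is $r$-exact by Corollary \ref{corcherry}, proved independently below.

Let $r\ge5$. Start with a caterpillar with $2r-1$ leaves. Replace one leaf that is not in a cherry by a $3$-cluster, and replace every other leaf by a cherry. The resulting tree has $c_2=2r-1$, $c_3=1$ and no larger clusters, so
\[
\sum_{k=2}^r(r-k+1)c_k=2r(r-1)-1.
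\]
It also has two vertices with $(a_v,b_v)=(2,2)$, which are not roots of clusters. Therefore
\[
\delta_r(\T)\ge2r(r-1)-1+2(r-4)>2r(r-1),
\]
and $\T$ is not $r$-exact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcherry}]
A tree with five or more cherries is not $2$-exact. Suppose that $\T$ has at most four, and fix $r\ge2$. Add leaves to obtain a tree $\T^+$ with exactly four cherries, each contained in an $r$-cluster. Two vertices of $\T^+$ have $a_v,b_v\ge r$, and all the others have $a_v=1$. So hypothesis (b) holds, and $\delta_r(\T^+)=4\binom r2=2r(r-1)$. Thus $\T^+$ is $r$-exact.

By Lemmas \ref{criterion} and \ref{monotone}, so is every restriction of $\T^+$ with at least $2r$ leaves. A restriction with exactly $2r$ leaves then has an $r$-secant variety filling its ambient space. By projection the same is true for smaller restrictions, and for these both ideals are zero.
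\end{proof}

These results suggest replacing Conjecture \ref{longconj} by the following statement.

\begin{conj}\label{newconj}
Formula \eqref{formula} holds for every $r\ge2$ and every binary tree with at least $2r$ leaves.
\end{conj}

By Theorem \ref{main}, a counterexample would need $r\ge6$, $\varepsilon_r(\T)>0$ and $\delta_r(\T)<2r(r-1)+\varepsilon_r(\T)$. By Corollary \ref{corcherry} and Theorem \ref{main}(c), it would have between $5$ and $2r+1$ cherries. The main obstacle to our method is a vertex with $a_v+b_v<r<a_vb_v$. Its subspaces $U_v,W_v$ lie inside a proper subspace attached to one of its ancestors, so the two vertices cannot be rescaled independently as in the proof of Theorem \ref{maxrank}.

\end{document}
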